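\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\Select}{\textsc{Select}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Coarse}{\textsc{Coarse}}
\newcommand{\Fine}{\textsc{Fine}}

\title{Continual Release of Densest Subgraphs:\\The Trade-off between Relative and Additive Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the additive error needed to release a $(1+\eta)$-approximate densest subgraph after every update of an insertion-only stream under edge differential privacy. It is
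\[
\frac1\eps\min\bigl\{\eta^{-1/3},(\eps n)^{1/4}\bigr\}.
\]
Earlier upper bounds grow at least linearly in $1/\eta$. Our algorithm is purely private, runs in polynomial time, and uses $\tO(n/\eta^2+n/(\eps\eta^{4/3}))$ space. The lower bound holds for approximate privacy and unlimited space. In particular, the optimal purely additive error is $\widetilde\Theta(n^{1/4}\eps^{-3/4})$, whereas in the static setting it is $\Theta(\log(n)/\eps)$. The algorithm maintains an edge orientation that rarely changes and under which every nearly densest set has few incoming edges.
\end{abstract}

\section{Introduction}

The \emph{densest subgraph} problem (DSG) asks for a vertex set $S$ that maximizes $|E(S)|/|S|$. When the edges are sensitive and arrive over time, we want to publish a good set after each insertion while keeping the whole sequence of sets differentially private (DP). This is the continual release model \cite{DNPR10,CSS11}. An $(\alpha,\zeta)$-approximation is a set of density at least $\OPT/\alpha-\zeta$.

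Epasto, Liu, Mukherjee, and Zhou \cite{ELMZ24} solved this problem in near-linear space. Zhou \cite{Zho25} removed a factor $\log n$ from their error and space, obtaining additive error $O(\log(n)\log(1/\eta)/(\eps\eta))$. His multiplicative factor is $2+\eta$ for pure DP and $1+\eta$ for approximate DP. A recent paper \cite{WR26} gives a static pure-DP algorithm with purely additive error $O(\log(n)/\eps)$, together with a matching lower bound. Used in Zhou's reduction, it gives the factor $1+\eta$ for pure DP too.

The dependence on $n$ is therefore settled for constant $\eta$, but the dependence on $\eta$ has been open. These algorithms recompute their answer whenever the density grows by a factor $1+\eta$, and pay for each recomputation. To our knowledge, no lower bound showed that the error must grow at all as $\eta\to0$.

\subsection{Our Contributions}

Throughout, $\tO$ hides factors polylogarithmic in $n$. For $\eta\in[0,1]$, let
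\[
\zeta^\star=\frac1\eps\min\bigl\{\eta^{-1/3},(\eps n)^{1/4}\bigr\}.
\]

\begin{theorem}[Informal; see Theorem~\ref{thm:upper}]
There is a polynomial-time $\eps$-DP algorithm that continually releases a $(1+\eta,\tO(\zeta^\star))$-approximate densest subgraph of an insertion-only stream, using $\tO(n/\eta^2+n/(\eps\eta^{4/3}))$ space.
\end{theorem}

\begin{theorem}[Informal; see Theorem~\ref{thm:lower}]
For $\eta$ below an absolute constant and $\delta\le\eps/200$, every $(\eps,\delta)$-DP algorithm that continually releases a $(1+\eta,\zeta)$-approximation has $\zeta=\Omega(\zeta^\star)$.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Privacy & Factor & Additive error & Space & Reference\\\hline
$\eps$ & $1+\eta$ & $\tO(1/(\eps\eta^{1/3}))$ & $\tO(n/\eta^2+n/(\eps\eta^{4/3}))$ & Theorem~\ref{thm:upper}\\
$\eps$ & $1$ & $\tO(n^{1/4}\eps^{-3/4})$ & $\tO(n^2)$ & Theorem~\ref{thm:upper}\\
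$(\eps,\delta)$ & $1+\eta$ & $\Omega(\zeta^\star)$ & any & Theorem~\ref{thm:lower}\\\hline
$\eps$ & $2+\eta$ & $O\bigl(\frac{\log^2n}{\eps\eta}\bigr)$ & $O\bigl(\frac{n\log^2n}{\eps\eta^2}\bigr)$ & \cite{ELMZ24}\\
$\eps$ & $1+\eta$ & $O\bigl(\frac{\log n\log(1/\eta)}{\eps\eta}\bigr)$ & $\tO(n/(\eps\eta^2))$ & \cite{Zho25} with \cite{WR26}\\\hline
\end{tabular}
\caption{Continual release of densest subgraphs. Optimizing $\eta$ in the last row gives purely additive error $\tO(\sqrt{n/\eps})$.}
\end{table}

Our bounds are tight only up to a polylogarithmic factor, which is $O(\log^{17}n)$ and which we have not optimized. The upper bound improves on \cite{Zho25} once $1/\eta$ exceeds a fixed power of $\log n$. For larger $\eta$ the earlier bound is smaller, and for constant $\eta$ it is optimal.

\subsubsection{Technical Contributions}

\paragraph{Stable orientations.} We orient the edges online so that each edge is reversed rarely and every nearly densest set has few incoming edges. This splits the number of edges inside such a set into a part that changes slowly and a part that is small. Both parts can be estimated more cheaply than by recomputation.

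\paragraph{A purely private cut oracle.} We solve polynomially many adaptively chosen cut problems with small relative error. The additive error is proportional to the size of the set in question, rather than to $n$. The oracle runs in polynomial time and attains square-root composition under pure DP.

\section{Technical Overview}

In this overview we take $\eps=1$ and ignore logarithms. Suppose the density never exceeds $P$. We aim for additive error $P^{1/4}$. A relative error $\eta$ absorbs this once $P\ge\eta^{-4/3}$, which explains the bound $\eta^{-1/3}$. Recomputing with advanced composition would give only $P^{1/3}$.

\subsection{Upper Bound}

Orient the edges. Let $\ell(S)$ count the edges with head in $S$, and let $d(S)$ count those among them whose tail is outside $S$. Then $|E(S)|=\ell(S)-d(S)$. For a parameter $R$, we maintain an orientation in which each edge flips about $P/R$ times and nearly densest sets have $d(S)\lesssim R|S|$. Gaussian counters track $\ell$ with error $\sqrt{P/R}$ per vertex. Private multiplicative weights tracks $d$ with error $\sqrt{d(S)/|S|}\lesssim\sqrt R$ per vertex. The choice $R=\sqrt P$ gives $P^{1/4}$.

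\paragraph{The orientation.} In a \emph{phase}, the optimum grows by about $R$. An optimal orientation of the graph at the end of the phase works for the whole phase, but we do not know it in advance. Whenever we find a dense set with many incoming edges, we penalize those edges. An edge flips after $1,2,4,\dots$ penalties. Comparing with the unknown orientation bounds the number of penalties by a polynomial, so an edge flips $O(\log n)$ times per phase.

\paragraph{The oracle.} Multiplicative weights may need many updates, but each update touches few edges, and we charge privacy only to those. An edge that is charged too often moves to a higher level with a fresh weight. Each level receives at most half the edges of the previous one.

\paragraph{Pure privacy.} Square-root composition usually fails on a small set of transcripts. With tiny probability we let an edge, present or not, act with exaggerated weight. This almost never affects accuracy. On the exceptional transcripts, however, it is a far more likely explanation than the true input, and so it hides the input.

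\subsection{Lower Bound}

By adding public edges we can choose a set $Q$ and force the output to reveal, for many vertices, whether their secret degree into $Q$ is above average. With secret degree $k$, the signal is $\sqrt k$, and resetting the construction raises the density by $k$. After $k$ such queries the secret can be reconstructed. Hence error $\sqrt k$ is unavoidable at density $k^2$.

\section{Related Works}

\paragraph{Private densest subgraph.} Static algorithms appear in \cite{DLL23,DKLV25,WR26}. Under continual release, \cite{FHO21} releases the density value, and \cite{ELMZ24,Zho25} release a set. The general reduction of \cite{CHU26} also applies to DSG, with error linear in $1/\eta$. Our treatment of large densities is the uniform sampling of \cite{MTVV15,EHW16}, which \cite{ELMZ24,Zho25} also use.

\paragraph{Lower bounds.} Aryanfard et al.\ \cite{AHSS25} prove polynomial lower bounds for matching size, degree histograms and core numbers in insertion-only streams. We borrow their idea of resetting a gadget by insertions. The attack is Hadamard reconstruction \cite{DN03,DY08}.

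\paragraph{Tools.} Our oracle builds on private multiplicative weights \cite{HR10} and its relative-error version PREM \cite{PREM25}. Charging only the items that an output touches goes back to \cite{GLMRT10}; see also \cite{CL23}. Subsampling to turn a one-sided guarantee into pure DP is from \cite{GKKMS24}. Making a minimum cut private by perturbing vertex terms is from \cite{DMN23}. Counters for items that change rarely appear in \cite{JKRSS23}, and comparison with an offline orientation in \cite{BF99}. Fitzsimons \cite{Fit26} obtained the square-root rate for pure-DP query release, and Zou \cite{Zou26} obtains pure-DP query release by smoothing the input. Our exaggerated edges are an input perturbation in the same spirit.

\section{Preliminaries}

\subsection{Setting \& Notation}

The vertex set $V$ has size $n\ge2$. A stream is a fixed sequence of $T\le n^{\bar c}$ updates, each an edge or $\bot$, where $\bar c$ is a constant. Edges may repeat. Let $E_t$ be the set of edges seen by time $t$. We write $\rho_t(S)=|E_t(S)|/|S|$ and $\OPT_t=\max_{S\neq\varnothing}\rho_t(S)$. An insertion raises $\OPT_t$ by at most $1$. For $w\in\mathbb R^V$ we write $w(S)=\sum_{v\in S}w_v$, and we identify a scalar with a constant vector. Space is measured in words, and a word can hold a real number.

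Two streams are \emph{neighbors} if they differ in one position. An algorithm $\mathcal A$ is $(\eps,\delta)$-DP if $\Pr[\mathcal A(\mathbf s)\in Y]\le e^\eps\Pr[\mathcal A(\mathbf s')\in Y]+\delta$ for all neighbors $\mathbf s,\mathbf s'$ and all sets $Y$ of output sequences. It is $\eps$-DP if $\delta=0$.

\subsection{Tools}

\begin{fact}[\cite{Hak65}]\label{f:orient}
A graph of maximum density $\rho$ has an orientation with all in-degrees at most $\lceil\rho\rceil$.
\end{fact}

\begin{fact}[From Bernstein's inequality]\label{f:chernoff}
If $Y$ is binomial, $\gamma\in(0,1]$ and $z>0$, then $\Pr[|Y-\E Y|>\gamma\E Y+3z/\gamma]\le2e^{-z}$.
\end{fact}

\begin{fact}[\cite{BR94}]\label{f:kwise}
If $k\ge4$ is even and $Y$ is a sum of $k$-wise independent variables in $[0,1]$, then $\Pr[|Y-\E Y|\ge a]\le8((k\E Y+k^2)/a^2)^{k/2}$.
\end{fact}

\begin{fact}[See \cite{Bac13}]\label{f:sfm}
A supermodular function on $2^V$ has a unique inclusion-minimal maximizer. If the function is integer-valued and bounded by $B$ in absolute value, the projected subgradient method on its Lov\'asz extension finds a maximizer with $\mathrm{poly}(n,B)$ evaluations and $O(n)$ extra words.
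\end{fact}

\section{Algorithm}

Let $L=\lceil C\ln n\rceil$, where $C$ is a sufficiently large constant depending on $\bar c$ and on the desired failure probability $n^{-c}$. Set
\[
J=2^{\lfloor L/4\rfloor},\qquad \xi=e^{-L},\qquad \eps_1=\eps/(12L).
\]
We assume $\eps\ge1/n$, since otherwise $\zeta^\star\ge n$ and any output will do.

\paragraph{Tokens.} A \emph{token} is an element of $X=\binom V2\times[T]$. Let $N=|X|$. The token $(e,t)$ is \emph{live} from time $t$ on. The dataset $D\subseteq X$ contains $(e,t)$ if $e$ is first inserted at time $t$. Neighboring streams give datasets that differ in at most four tokens.

Every live token, whether or not it is in $D$, has a public orientation. Initially it points to its smaller endpoint. Let $\partial S$ be the set of live tokens with head in $S$ and tail outside $S$, and let $d(S)=|D\cap\partial S|$. The \emph{load} $\ell_v$ is the number of live tokens of $D$ with head $v$. Thus
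\begin{equation}\label{eq:id}
|E_t(S)|=\ell(S)-d(S).
\end{equation}

\subsection{Noisy Loads}

This component has a parameter $\mu$ and is a binary tree counter \cite{DNPR10,CSS11}. Each token $x$ independently receives a value $u_x$. With probability $1-\xi$, the value is $\mathbf 1[x\in D]$. Otherwise the token is \emph{flagged}, and $u_x$ is uniform in $\{-z,z\}$, where $z=7L/\eps_1$.

At the $i$-th request, let $\ell^{(i)}_v$ be the sum of $u_x$ over live tokens with head $v$. Let $i^-$ be $i$ with its lowest nonzero bit cleared, and let $\ell^{(0)}=\tilde\ell^{(0)}=0$. The answer is
\[
\tilde\ell^{(i)}=\tilde\ell^{(i^-)}+\ell^{(i)}-\ell^{(i^-)}+\mathcal N(0,\nu^2I),\qquad \nu=L^2/(\eps_1\mu).
\]

\subsection{The Oracle}

An oracle has a sign $\kappa\in\{\pm1\}$ and an accuracy $\mu_0\in(0,1]$. If $\kappa=1$, let $\Gamma(S)$ be the set of live tokens with both endpoints in $S$. If $\kappa=-1$, let $\Gamma(S)=\partial S$. Put $f(S)=|D\cap\Gamma(S)|$. Given $w\in\mathbb R^V$, the oracle looks for a nonempty $S$ with $w(S)+\kappa f(S)$ approximately nonnegative. Its parameters are
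\[
\gamma=\frac{\mu_0}{9L},\quad q=\frac{\eps_1}{15},\quad s=2L+2,\quad b=\frac{L^3}\gamma,\quad \sigma=\frac{L^5}\gamma,\quad M=\Bigl\lceil\frac{128L^2}{\gamma^2}\Bigr\rceil.
\]

\paragraph{Public state.} Each token has a level, initially $1$, and a weight, initially $1/N$. After being \emph{charged} $M$ times at its current level, it moves up one level and its weight returns to $1/N$. Tokens at level $L+1$ are ignored, so no token is charged more than $LM$ times. Let $\Gamma_j(S)$ be the level-$j$ part of $\Gamma(S)$, and let $h_j(S)$ be its total weight. Subscripts such as $\le j$ and $>j$ denote sums over the corresponding levels in $\{1,\dots,L\}$.

\paragraph{Hidden state.} Each token of $D$ is \emph{active} with probability $q$. Each token of $X$ gets a \Select{} flag with probability $\xi$, and a \Test{} flag with probability $\xi$. All these choices are independent.

\paragraph{Rounds.} The oracle reads the data only in \emph{rounds}, of type \Select{} or \Test. A round includes every token carrying the flag of its type. It includes each other active token with probability $1/s$, using fresh coins. Let $\hat a_j(S)$ be $s$ times the number of included tokens in $\Gamma_j(S)$.

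\begin{itemize}
\item $\Select(j)$ draws independent $Z_v\sim\Lap(b)$ and forms
\[
qw(S)+(\kappa-3j\gamma)\bigl(\hat a_{\le j}(S)+h_{>j}(S)\bigr)-3j\sigma|S|+Z(S).
\]
This is a sum of vertex terms and pair terms, where pairs are ordered if $\kappa=-1$. The pair coefficients have sign $\kappa$, so the function is supermodular. Round the vertex coefficients down to integers, and the pair coefficients toward zero to multiples of $1/n$. Return the minimal maximizer of the resulting function $\hat F_j$.
\item $\Test(j,S)$ \emph{fires} if $\kappa h_j(S)-(\kappa+2\gamma)\hat a_j(S)-2\sigma|S|+\Lap(b)>0$.
\end{itemize}

\paragraph{Algorithm 1 (answering a query $w$).}
\begin{enumerate}
\item Run $\Select(j)$ for $j=0,1,\dots,L$ until one returns a set $S\ne\varnothing$. If none does, answer $\varnothing$.
\item If this happens at $j\ge1$, multiply the weights in $\Gamma_j(S)$ by $e^{\kappa\gamma/8}$, charge all tokens in $\Gamma_{\le j}(S)$, and go to Step 1.
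\item Otherwise run $\Test(j,S)$ for $j=1,\dots,L$. If one fires, multiply the weights in $\Gamma_j(S)$ by $e^{-\kappa\gamma/8}$, charge these tokens, and go to Step 1.
\item Answer $S$.
\end{enumerate}
We call a weight change in Step 2 or 3 an \emph{update at level $j$}. After $J$ rounds in total, the oracle stops and answers $\varnothing$ to everything.

\subsection{Bounded Density}

Given a cap $P$, set
\[
\mu=\min\{1/20,(\eps_1P)^{-1/4}\},\qquad \tau=\frac{L^8}{\eps_1\mu},\qquad R=\frac{2\tau}\mu.
\]
We use three independent components: noisy loads with parameter $\mu$, an oracle \Coarse{} with $(\kappa,\mu_0)=(1,\mu^2)$, and an oracle \Fine{} with $(\kappa,\mu_0)=(-1,\mu)$.

Tokens receive \emph{penalties}. A token that has flipped $i$ times in the current phase flips again when it has received $2^i$ penalties since its last flip. A new phase resets all flip and penalty counts but keeps the orientation.

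\paragraph{Algorithm 2.} Start with $\Lambda=\lambda=0$ and $\hat S=V$. After each stream update:
\begin{enumerate}
\item While $\Coarse(-\Lambda)\ne\varnothing$, increase $\Lambda$ by $R$ and start a new phase. Halt for good as soon as $\Lambda>P$.
\item Request loads $\tilde\ell$ and let $S=\Coarse\bigl(\frac12\tilde\ell-\frac32(\Lambda+4R)\bigr)$. If $S\ne\varnothing$, penalize every token in $\partial S$ and repeat this step. We call this a \emph{repair}.
\item While $S=\Fine(\tilde\ell-\lambda)$ is nonempty, set $\hat S=S$ and increase $\lambda$ by $\tau$.
\item Output $\hat S$.
\end{enumerate}
Steps 1 and 2 never use the answers of \Fine. The orientation is therefore independent of the coins of \Fine.

\subsection{The Full Algorithm}

If $\eta<(\eps n)^{-3/4}$, replace $\eta$ by $(\eps n)^{-3/4}$. Let $\eta'=\eta/30$. Let $P_0$ be the least power of two for which the parameters above satisfy $105\tau\le\eta'P_0$ and $R\le P_0/30$. Both inequalities then hold for every larger cap, and
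\[
P_0=O(L^{17}\eta^{-4/3}/\eps).
\]
Let $K$ be the least power of two that is at least $\max\{P_0,L^2/\eta'^2\}$. Put $P_i=2^iP_0$ and $q_i=\min\{1,K/P_i\}$, for $i=0,1,\dots$ up to the first $i$ with $P_i\ge2n$. There are at most $L$ such indices.

\paragraph{Algorithm 3.} Draw a $2Ln$-wise independent hash function on $\binom V2$, and use it to keep each pair with probability $q_i$ for copy $i$. Copy $i$ runs Algorithm 2 with cap $q_iP_i$ on the stream in which all other pairs are replaced by $\bot$. At each time, release the output of the first copy that has not halted, or $V$ if there is none.

\section{Analysis}

\begin{theorem}\label{thm:upper}
Let $\eps\in(0,1]$ and $\eta\in[0,1]$, and let $c$ be a constant. Algorithm 3 is $\eps$-DP. With probability at least $1-n^{-c}$, it releases a $(1+\eta,O(\zeta^\star\log^{17}n))$-approximate densest subgraph at every time, runs in polynomial time, and uses $\tO(\min\{n^2,\,n/\eta^2+n/(\eps\eta^{4/3})\})$ words.
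\end{theorem}

We prove privacy, approximation and the resource bounds in turn.

\subsection{Privacy}

The \emph{transcript} of Algorithm 2 lists all noisy loads and the outcomes of all rounds. It determines the queries, orientations, levels, weights and outputs. Fix a transcript. The \emph{likelihood} of a component is the probability, or density, that it produces its part of the transcript when given the requests in the transcript. The components use independent coins, so the density of the transcript is the product of the three likelihoods.

We compare arbitrary datasets $D\subseteq X$ that differ in one token $x$. It suffices to do so conditionally on the values, flags and activity of all other tokens.

\begin{lemma}\label{lem:privloads}
Adding or removing $x$ changes the likelihood of the noisy loads by a factor of at most $e^{\eps_1}$.
\end{lemma}
\begin{proof}
In any transcript there are at most $J$ repairs, so $x$ flips at most $L$ times per phase. Since $\eps_1P\le\mu^{-4}$, at most $P/R+1\le\mu^{-2}$ phases contain repairs. There are at most $T+J\le2J$ load requests.

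The token contributes $u_xv_i$ to $\ell^{(i)}-\ell^{(i^-)}$, where $v_i$ is a public vector with $\|v_i\|_2^2\le2$. This vector is nonzero only if $x$ became live or flipped between requests $i^-$ and $i$. Each such event lies in at most $L$ of these intervals. Hence $\sum_i\|v_i\|_2^2\le4L^2/\mu^2$.

Let $p(u)$ be the likelihood when $u_x=u$. Then $\psi=\ln p$ is quadratic, and
\[
|\psi''|\le\frac{4L^2}{\mu^2\nu^2}\le\frac{\eps_1^2}{16L}.
\]
In particular, $\psi'$ stays within $\eps_1/2$ of $\psi'(1/2)=\psi(1)-\psi(0)$ on $[-z,z]$. If $\psi(1)-\psi(0)>\eps_1$, it follows that $\psi(z)-\psi(1)\ge(z-1)\eps_1/2\ge3L$. Likewise, if $\psi(0)-\psi(1)>\eps_1$, then $\psi(-z)-\psi(0)\ge3L$.

Put $\bar p=(p(z)+p(-z))/2$. Since $\eps_1\xi e^{3L}\ge2$, for $\{u,u'\}=\{0,1\}$ we get $p(u)\le e^{\eps_1}p(u')+\eps_1\xi\bar p$. Therefore
\[
(1-\xi)p(u)+\xi\bar p\le e^{\eps_1}\bigl((1-\xi)p(u')+\xi\bar p\bigr).\qedhere
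\]
\end{proof}

For an oracle round, let $r$ be the probability of its recorded outcome when $x$ is included, divided by the probability when $x$ is not. Let $\theta=4s/b$. For large $L$ we have $\theta\le1$ and $LM\theta^2\le1$.

\begin{lemma}\label{lem:round}
Every round has $|\ln r|\le\theta$. If the outcome does not charge $x$, then $\kappa\ln r\le0$ in a \Select{} round and $\kappa\ln r\ge0$ in a \Test{} round.
\end{lemma}
\begin{proof}
We may fix which other tokens are included, because averaging preserves both claims. A \Test{} round depends on $x$ only if $x\in\Gamma_j(S)$. In that case, including $x$ shifts the statistic by at most $2s$ in the direction $-\kappa$, and firing charges $x$. Both claims follow.

A round $\Select(j)$ depends on $x$ only if $x$ is live and has level at most $j$. Including $x$ then adds $\beta\,\mathbf 1[x\in\Gamma(\cdot)]$ to $\hat F_j$, where $0\le\kappa\beta\le2s$. An outcome $S$ charges $x$ exactly when $x\in\Gamma(S)$. We use the following observation. If $S$ is the minimal maximizer of $F$, and
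\[
F'(S')-F'(S)\le F(S')-F(S)\quad\text{for all }S',
\]
then $S$ is the minimal maximizer of $F'$.

Suppose $x\notin\Gamma(S)$. By the observation, subtracting $|\beta|\,\mathbf 1[x\in\Gamma(\cdot)]$ preserves the outcome $S$. This gives $\kappa\ln r\le0$.

For any outcome $S$, switch the inclusion of $x$ and shift the noise at both endpoints of $x$ by $2s$, upward at an endpoint in $S$ and downward otherwise. A set that agrees with $S$ on these endpoints is unaffected relative to $S$. Any other set loses at least $2s$ from the shift and gains at most $2s$ from the switch. So the outcome is preserved. The shift changes the noise density by a factor of at most $e^{4s/b}$.
\end{proof}

\begin{lemma}\label{lem:privoracle}
Adding or removing $x$ changes the likelihood of an oracle by a factor of at most $e^{\eps_1}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:round}, the likelihood is zero for both datasets or for neither. Assume the latter. Consider the rounds of one type, with ratios $r_i$, and let $y=\sum_i\ln r_i$. All but at most $LM$ of the terms $\ln r_i$ lie on one side of zero. Hence
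\[
\sum_i\ln^2r_i\le\theta\sum_i|\ln r_i|\le\theta(|y|+2LM\theta)\le|y|+2.
\]
Normalize the likelihood of these rounds to be $1$ when $x$ is never included. It is then $e^y$ when $x$ carries the flag. When $x$ is active and unflagged, it is $A=\prod_i(1+(r_i-1)/s)$. Using $r-1\le\ln r+\ln^2r$, we obtain
\[
\ln A\le\frac{y+|y|+2}s=\frac{\max\{y,0\}+1}{L+1}.
\]
Thus $A\le e$ if $y\le L$, and $A\le e\xi e^y$ otherwise. In both cases
\[
(1-\xi)A+\xi e^y\le4\bigl(1-\xi+\xi e^y\bigr).
\]

The two flags are independent. So, after averaging over them, the likelihoods with $x$ active and inactive satisfy $p_{\rm act}\le16p_{\rm inact}$. The likelihood is $p_{\rm inact}$ if $x\notin D$, and $(1-q)p_{\rm inact}+qp_{\rm act}$ if $x\in D$. Their ratio lies in $[1-q,1+15q]\subseteq[e^{-\eps_1},e^{\eps_1}]$.
\end{proof}

Now fix the hash function of Algorithm 3. Each copy has three components and sees datasets that differ in at most four tokens. There are at most $L$ copies, so the total privacy loss is at most $12L\eps_1=\eps$.

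\subsection{Approximation}

\subsubsection{The Good Event}

For an oracle, let $a_j(S)$ be the number of active tokens in $\Gamma_j(S)$, and let $a(S)$ be the number in $\Gamma(S)$. Define
\[
F_j(S)=qw(S)+(\kappa-3j\gamma)\bigl(a_{\le j}(S)+h_{>j}(S)\bigr)-3j\sigma|S|.
\]
We condition on the following events, for all copies and components.
\begin{enumerate}
\item[(G1)] No token is flagged, and every noisy load is within $\tau$ of the true load.
\item[(G2)] In each round $\Select(j)$, all $S$ satisfy $|\hat F_j(S)-F_j(S)|\le\gamma a_{\le j}(S)+\sigma|S|$.
\item[(G3)] In each round $\Test(j,S)$, the statistic is within $\gamma a_j(S)+\sigma|S|$ of $\kappa h_j(S)-(\kappa+2\gamma)a_j(S)-2\sigma|S|$.
\item[(G4)] At each query, all $S$ satisfy $|a(S)-qf(S)|\le\gamma qf(S)+\sigma|S|$.
\item[(G5)] For all $i$, $t$ and $S\neq\varnothing$, the density of $S$ in copy $i$, divided by $q_i$, is within $\eta'\max\{P_i,\rho_t(S)\}$ of $\rho_t(S)$.
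\end{enumerate}

These hold together with probability at least $1-n^{-c}$, as we now check.

For (G1), there are $O(LN)$ possible flags, and each load error is a sum of at most $L$ Gaussians of variance $\nu^2$. For (G2) and (G3), apply Fact~\ref{f:chernoff} to the fresh coins with parameters $\gamma/2$ and $L|S|$, and use $\sum_{S\ne\varnothing}e^{-L|S|}\le2ne^{-L}$. Sampling then contributes at most $\gamma a_{\le j}(S)+12sL|S|/\gamma$ in a \Select{} round, and the same with $a_j$ in a \Test{} round. Each Laplace variable is at most $bL$ in absolute value, except with probability $e^{-L}$. Rounding contributes at most $2|S|$. A union bound covers the $O(LJ)$ rounds.

For (G4), each oracle uses one family $\Gamma(\cdot)$ per time step, and this family is independent of its active set. This is clear for \Coarse, and for \Fine{} it was noted after Algorithm 2. So Fact~\ref{f:chernoff} applies again.

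Finally, (G5) is trivial if $q_i=1$. Otherwise $q_iP_i=K\ge L^2/\eta'^2$. Fact~\ref{f:kwise} with $k=2L|S|$ bounds the failure probability for one triple $(i,t,S)$ by $8(3/L)^{L|S|}\le e^{-L|S|}$.

The next three lemmas concern one copy, and $m$ denotes the current number of edges in its graph. They apply to any part of the execution before an oracle has used its $J$ rounds. Afterwards we show that this limit is never reached.

\subsubsection{Accuracy of the Oracle}

\begin{lemma}\label{lem:oracle}
Let $\mathrm{err}(S)=\mu_0f(S)+L^8|S|/(\eps_1\mu_0)$.
\begin{enumerate}
\item[(a)] A nonempty answer $S$ satisfies $w(S)+\kappa f(S)\ge-\mathrm{err}(S)$.
\item[(b)] If the answer is $\varnothing$, then every $S$ satisfies $w(S)+\kappa f(S)\le\mathrm{err}(S)$.
\item[(c)] The sets used in updates have total size at most $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Each update corrects an error.} Consider an update at level $j$ with set $S$. We omit the argument $S$ from $a$ and $h$. Suppose that it multiplies weights by $e^{\kappa'\gamma/8}$, and that it charges $k$ active tokens. Note that $k\ge a_j$. We claim that
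\begin{equation}\label{eq:gap}
\kappa'(a_j-h_j)\ge\tfrac12(\gamma k+\sigma|S|).
\end{equation}
In Step 3 we have $\kappa'=-\kappa$ and $k=a_j$, so this follows from (G3). In Step 2 we have $\kappa'=\kappa$ and $k=a_{\le j}$. Also $\hat F_j(S)\ge0\ge\hat F_{j-1}(S)$, so (G2) gives
\[
-2\gamma k-2\sigma|S|\le F_j(S)-F_{j-1}(S)=(\kappa-3(j-1)\gamma)(a_j-h_j)-3\gamma(k+h_{>j})-3\sigma|S|.
\]
The factor $\kappa-3(j-1)\gamma$ has sign $\kappa$ and absolute value at most $2$. This proves \eqref{eq:gap}.

\emph{A potential for each level.} Let $h^j(x)$ be the weight of $x$ at level $j$. It is $1/N$ before $x$ reaches that level and is frozen when $x$ leaves. Put
\[
\Phi_j=\sum_{x\in X}h^j(x)-\sum_{x\text{ active}}\ln(Nh^j(x)).
\]
Initially $\Phi_j=1$. Let $m_j$ count the live active tokens that have reached level $j$. Since $h-\ln(Nh)\ge1-\ln N$, the total decrease of $\Phi_j$ is at most $\max\{1,Lm_j\}$. With $\alpha=\kappa'\gamma/8$, an update at level $j$ changes $\Phi_j$ by
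\[
-(e^\alpha-1)(a_j-h_j)+(e^\alpha-1-\alpha)a_j\le-\frac\gamma{32}(\gamma k+\sigma|S|)+\frac{\gamma^2}{64}a_j\le-\frac\gamma{64}(\gamma k+\sigma|S|).
\]

Tokens at level $i$ are charged only by updates at levels $j\ge i$, and $m_j\le m_i$ for such $j$. So if $m_i\ge1$, active tokens receive at most $64L^2m_i/\gamma^2$ charges while at level $i$. Each one that moves up has received $M$ charges. Hence $m_{i+1}\le m_i/2$, and no active token reaches level $L+1$. Summing over the levels also gives $\sum|S|\le64L\max\{1,Lm\}/(\gamma\sigma)$, which implies (c).

\emph{The answers.} If the answer is $\varnothing$, then $\hat F_L\le0$. By (G2), every $S$ satisfies
\[
qw(S)+\kappa a(S)\le(3L+1)(\gamma a(S)+\sigma|S|).
\]
If the answer is $S\neq\varnothing$, then $qw(S)+\kappa h_{>0}(S)\ge-\sigma|S|$. No test fired, so $\kappa(h_j-a_j)\le3\gamma a_j+3\sigma|S|$ for each $j$. Therefore
\[
qw(S)+\kappa a(S)\ge-(3L+1)(\gamma a(S)+\sigma|S|).
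\]
Replace $a(S)$ by $qf(S)$ using (G4), and divide by $q$. The error is at most $9L(\gamma f(S)+\sigma|S|/q)\le\mathrm{err}(S)$.
\end{proof}

\subsubsection{The Orientation}

\begin{lemma}\label{lem:orient}
If Algorithm 2 halts at time $t$, then $\OPT_t>P-2R$. Otherwise $\OPT_t\le P+R$, and after Step 2 every nonempty $S$ satisfies
\begin{equation}\label{eq:boundary}
d(S)\le\bigl(21R+3(\OPT_t-\rho_t(S))\bigr)|S|.
\end{equation}
The sets used in repairs have total size at most $m$.
\end{lemma}
\begin{proof}
By induction, $\OPT_t\le P+R+1$. As $\mu^2P\le R/(2L^8)$, the error of \Coarse{} is at most $(\mu^2\OPT_t+R/2)|S|\le R|S|$. So $\Lambda$ is increased only when some set has density at least $\Lambda-R$. This gives the claim about halting. If Step 1 ends without halting, then
\begin{equation}\label{eq:Lambda}
\Lambda-2R\le\OPT_t\le\Lambda+R\le P+R.
\end{equation}

By \eqref{eq:id}, the quantity examined in Step 2 is within $\tau|S|/2$ of
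\[
\tfrac32\bigl(|E_t(S)|+d(S)/3-(\Lambda+4R)|S|\bigr).
\]
When the answer is $\varnothing$, every $S$ therefore satisfies $|E_t(S)|+d(S)/3\le(\Lambda+5R)|S|$. With \eqref{eq:Lambda}, this gives \eqref{eq:boundary}. In a repair, the returned set satisfies
\begin{equation}\label{eq:repair}
|E_t(S)|+d(S)/3\ge(\Lambda+3R)|S|.
\end{equation}

Consider the repairs of one phase up to time $t$. By Fact~\ref{f:orient} and \eqref{eq:Lambda}, the graph at time $t$ has an orientation $O^*$ with loads at most $\Lambda+2R$. For a repair with set $S$ at time $t'\le t$, let $d^*(S)$ count the edges of $E_{t'}$ that enter $S$ under $O^*$. By \eqref{eq:id} and \eqref{eq:repair},
\[
d^*(S)\le(\Lambda+2R)|S|-|E_{t'}(S)|\le d(S)/3-R|S|.
\]

The penalties of a token of $D$ form runs of lengths $1,2,4,\dots$, the last possibly shorter. The token agrees with $O^*$ during every second run. A disagreeing run is either the first run, of length at most $1$, or at most twice as long as the preceding run. So the token's number of penalties is at most one more than three times the number it receives while agreeing with $O^*$. Each of the latter is counted in $d^*(S)$ for the corresponding repair. Summing over tokens,
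\[
\sum d(S)\le m+3\sum d^*(S)\le m+\sum d(S)-3R\sum|S|.
\]
Thus $\sum|S|\le m/(3R)$ in each phase. At most $\mu^{-2}\le R$ phases contain repairs.
\end{proof}

\begin{lemma}\label{lem:bounded}
Until Algorithm 2 halts, its output satisfies $\rho_t(\hat S)\ge\OPT_t-105\tau$.
\end{lemma}
\begin{proof}
By \eqref{eq:id}, the quantity examined by \Fine{} is within $\tau|S|$ of $|E_t(S)|-\lambda|S|$. The error of \Fine{} is $\mu d(S)+\tau|S|$, and $\mu R=2\tau$.

When Step 3 ends, apply Lemma~\ref{lem:oracle}(b) and \eqref{eq:boundary} to a densest set. This gives $\OPT_t\le\lambda+44\tau$. Hence $\OPT_t\le\lambda+45\tau$ holds at every query to \Fine.

Suppose \Fine{} answers $S\ne\varnothing$, and let $y=\lambda-\rho_t(S)$. Lemma~\ref{lem:oracle}(a) and \eqref{eq:boundary} give $y\le44\tau+3\mu(45\tau+y)$. Since $\mu\le1/20$, we get $y\le60\tau$. So after $\lambda$ is increased, $\rho_t(\hat S)\ge\lambda-61\tau$. Later insertions preserve this inequality.
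\end{proof}

The proofs show that $\Lambda\le n+2R$ and $\lambda\le n+61\tau$, so each is increased $O(n)$ times. There are at most $n^2$ repairs and at most $n^2$ updates per oracle. Hence each oracle uses $O(L(T+n^2))<J$ rounds, and the limit is never reached.

\subsubsection{Combining the Copies}

We return to the input graph. By Lemma~\ref{lem:orient}, (G5) and the choice of $P_0$, if copy $i$ has halted by time $t$ then $\OPT_t\ge0.9P_i$. If it has not, then $\OPT_t\le2P_i$. In particular, the last copy never halts.

Let $i$ be the first copy that has not halted. Its error, rescaled by $1/q_i$, is at most $\eta'P_i$ by Lemma~\ref{lem:bounded}. Applying (G5) to its output and to a densest set gives
\[
\rho_t(\hat S)\ge\OPT_t-5\eta'P_i.
\]
If $i=0$, the loss is $O(L^{17}\eta^{-1/3}/\eps)$. If $i>0$, then $P_i\le3\OPT_t$, so $\rho_t(\hat S)\ge(1-\eta/2)\OPT_t\ge\OPT_t/(1+\eta)$. Finally, if we replaced $\eta$ by $(\eps n)^{-3/4}$, the multiplicative loss amounts to at most $(\eps n)^{-3/4}n=\zeta^\star$. This proves the approximation guarantee.

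\subsection{Space and Time}

We stay on the good event. A copy stores its edges with their arrival times and activity bits, which also lets it recognize repeats. By Lemma~\ref{lem:orient}, it holds $m=O(nK)$ edges. Flags are drawn as tokens become live and only flagged tokens are recorded, so they take no space. The noisy loads need $O(L)$ vectors, and the hash function needs $O(nL)$ words.

The public state of the $N$ tokens is not stored explicitly. We keep a time-stamped log of phase changes, repairs and updates. By Lemmas~\ref{lem:oracle} and~\ref{lem:orient}, it has size $O(m+n)$. Replaying the log recovers the state of any one token in polynomial time with $O(1)$ extra words. So $\hat F_j$ can be evaluated in polynomial time.

The function $2n^2\hat F_j(S)-|S|$ is supermodular and integer-valued, and its unique maximizer is the minimal maximizer of $\hat F_j$. It is polynomially bounded, because $\Phi_j\le1$ and $\ln(Nh)\le L+h/2$ imply $\sum_xh^j(x)\le2+2mL$. Fact~\ref{f:sfm} therefore implements \Select{} in polynomial time with $O(n)$ extra words.

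Over all copies, the space is $\tO(\min\{n^2,nK\})$, where $K=\tO(\eta^{-2}+\eta^{-4/3}/\eps)$. This completes the proof of Theorem~\ref{thm:upper}.\qed

\section{Lower Bound}

\begin{theorem}\label{thm:lower}
There are constants $c_0,C_0>0$ such that the following holds for $\eps\in(0,1]$, $\delta\le\eps/200$, $\eta\in[0,c_0]$ and $n\ge C_0/\eps$. Suppose an $(\eps,\delta)$-DP algorithm, on every insertion-only stream of length $n^2$, releases a $(1+\eta,\zeta)$-approximate densest subgraph at all times with probability at least $0.99$. Then $\zeta=\Omega(\zeta^\star)$.
\end{theorem}
\begin{proof}
Let $g=\lfloor1/\eps\rfloor$ and let $k\ge2$ be a power of two. Put $\Delta=gk$, $a=gk^2$ and $n_0=2005a+1$, and assume $2006a\le n$. We show that
\begin{equation}\label{eq:lb}
\beta:=\zeta+\eta n_0>g\sqrt k/10^5.
\end{equation}
The theorem follows by taking $k$ to be a small constant multiple of $\min\{\eta^{-2/3},\sqrt{\eps n}\}$. Suppose that \eqref{eq:lb} fails.

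\emph{The secret.} We use $n_0$ vertices and leave the rest isolated. Deleting isolated vertices from an output cannot lower its density, so we do so. There are $k$ blocks. Each has $\Delta$ \emph{targets} and $2k$ groups of $g$ \emph{pool} vertices, indexed by $[k]\times\{\pm1\}$. Each target $v$ has an independent uniform secret $x_v\in\{\pm1\}^k$. The stream first joins $v$ to all vertices in the groups $(i,x_{v,i})$ of its block, for $i\in[k]$, in a fixed order. Changing one secret bit changes $g$ updates. There are $a$ targets and $2a$ pool vertices. The remaining $2002a+1$ vertices form the \emph{anchor} $W$.

\emph{The queries.} The rest of the stream does not depend on the secret. Let $H$ be a $k\times k$ Hadamard matrix, and put $r_{v,j}=(Hx_v)_j$. For $j=1,\dots,k$, let $\lambda_j=1000a+j\Delta$, and let $Q_j$ be the union of the groups $(i,H_{ji})$ over all $i$ and all blocks. In stage $j$, insert edges so that:
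\begin{itemize}
\item each vertex of $W$ is joined to its next $\lambda_j$ vertices in a fixed cyclic order;
\item each vertex of $Q_j$ has $\lambda_j$ neighbors in $W$, and each other pool vertex has $\lambda_j-\Delta$;
\item each target has $\lambda_j-\Delta/2$ neighbors in $W$.
\end{itemize}
This is possible by insertions, since $\lambda_{j-1}=\lambda_j-\Delta$ and $|W|=2\lambda_k+1$. Let $S_j$ be the output at the end of stage $j$.

\emph{What an output reveals.} Orient the edges inside $W$ cyclically, and orient the other edges at $W$ away from $W$. Orient a secret edge toward its target if its pool vertex is in $Q_j$, and toward the pool vertex otherwise. A target has $g(k+r_{v,j})/2$ neighbors in $Q_j$, so its load is $\lambda_j+gr_{v,j}/2$. Every other load is at most $\lambda_j$. Hence
\begin{equation}\label{eq:cert}
|E(S)|\le\lambda_j|S|+\frac g2\sum_{\text{targets }v\in S}r_{v,j}.
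\end{equation}
Equality holds when $S$ consists of $W$, $Q_j$ and the targets with $r_{v,j}>0$. With $U_j^+=\sum_v\max\{r_{v,j},0\}$, the optimum is therefore at least $\lambda_j+gU_j^+/(2n_0)$.

If the algorithm succeeds, the density of $S_j$ is within $\beta$ of the optimum. Then $|S_j|\ge2(\lambda_j-\beta)\ge0.99n_0$, and \eqref{eq:cert} gives
\[
\sum_{\text{targets }v\in S_j}r_{v,j}\ge0.99U_j^+-2\beta n_0/g.
\]
Let $y_{v,j}=1$ if $v\in S_j$, and $y_{v,j}=-1$ otherwise. Put $Y=\sum_{v,j}y_{v,j}r_{v,j}$ and $U=\sum_{v,j}|r_{v,j}|$. On success,
\[
Y=U-2\sum_j\Bigl(U_j^+-\sum_{\text{targets }v\in S_j}r_{v,j}\Bigr)\ge0.98U-4k\beta n_0/g\ge0.98U-0.081ak^{3/2}.
\]
We always have $|Y|\le U\le ak^{3/2}$, since $\|Hx_v\|_2=k$. Khintchine's inequality with its sharp constant \cite{Sza76} gives $\E U\ge ak^{3/2}/\sqrt2$. Therefore
\[
\E Y\ge(0.98/\sqrt2-0.081-0.02)\,ak^{3/2}>0.59\,ak^{3/2}.
\]

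\emph{What privacy allows.} Let $\phi_{v,i}$ be the expectation of $x_{v,i}$ given $(S_1,\dots,S_k)$. Let $p_\pm$ be the laws of these outputs given $x_{v,i}=\pm1$. By group privacy, they are $(1,\delta')$-indistinguishable with $\delta'=e/200$. For $t_0=(e-1)/(e+1)$, writing $(\cdot)^+$ for the positive part and summing over outputs, we get
\[
\E(|\phi_{v,i}|-t_0)^+=\frac{1-t_0}2\sum\bigl[(p_+-ep_-)^++(p_--ep_+)^+\bigr]\le\delta'.
\]
Thus $\E\phi_{v,i}^2\le t_0^2+2\delta'\le1/4$. Since $\|H^\top y_v\|_2=k$, the Cauchy--Schwarz inequality gives
\[
\E Y=\sum_v\E\langle\phi_v,H^\top y_v\rangle\le a\cdot\frac{\sqrt k}2\cdot k=0.5\,ak^{3/2}.
\]
This is a contradiction.
\end{proof}

\section{Conclusion}

Up to polylogarithmic factors, we have found the optimal additive error of continually released densest subgraphs for every multiplicative factor between $1$ and $2$. It is the same for pure and approximate privacy, and it is attained in polynomial time.

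Two questions remain. The first is the exact power of $\log n$. In particular, we do not know how small $\eta$ can be while the static error $O(\log(n)/\eps)$ remains attainable. The second is the optimal space as a function of $\eta$ and $\eps$, for which we prove no lower bound.

\begin{thebibliography}{GLMRT10}\small
\bibitem[AHSS25]{AHSS25} B. Aryanfard, M. Henzinger, D. Saulpic, A. R. Sricharan. Improved lower bounds for privacy under continual release. arXiv:2512.15981.
\bibitem[Bac13]{Bac13} F. Bach. Learning with submodular functions: a convex optimization perspective. \emph{Found. Trends Mach. Learn.}, 2013.
\bibitem[BF99]{BF99} G. S. Brodal, R. Fagerberg. Dynamic representations of sparse graphs. WADS 1999.
\bibitem[BR94]{BR94} M. Bellare, J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994.
\bibitem[CHU26]{CHU26} A. Chaturvedi, M. Henzinger, J. Upadhyay. Near-optimal generalized private testing. arXiv:2605.21601.
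\bibitem[CL23]{CL23} E. Cohen, X. Lyu. The target-charging technique for privacy accounting across interactive computations. arXiv:2302.11044.
\bibitem[CSS11]{CSS11} T.-H. H. Chan, E. Shi, D. Song. Private and continual release of statistics. \emph{ACM TISSEC}, 2011.
\bibitem[DKLV25]{DKLV25} M. Dinitz, S. Kale, S. Lattanzi, S. Vassilvitskii. Almost tight bounds for differentially private densest subgraph. SODA 2025.
\bibitem[DLL23]{DLL23} L. Dhulipala, G. Z. Li, Q. C. Liu. Near-optimal differentially private $k$-core decomposition. arXiv:2312.07706.
\bibitem[DMN23]{DMN23} M. Dalirrooyfard, S. Mitrovi\'c, Y. Nevmyvaka. Nearly tight bounds for differentially private min $s$-$t$ and multiway cut. arXiv:2312.16370.
\bibitem[DN03]{DN03} I. Dinur, K. Nissim. Revealing information while preserving privacy. PODS 2003.
\bibitem[DNPR10]{DNPR10} C. Dwork, M. Naor, T. Pitassi, G. N. Rothblum. Differential privacy under continual observation. STOC 2010.
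\bibitem[DY08]{DY08} C. Dwork, S. Yekhanin. New efficient attacks on statistical disclosure control mechanisms. CRYPTO 2008.
\bibitem[EHW16]{EHW16} H. Esfandiari, M. Hajiaghayi, D. P. Woodruff. Applications of uniform sampling: densest subgraph and beyond. SPAA 2016.
\bibitem[ELMZ24]{ELMZ24} A. Epasto, Q. C. Liu, T. Mukherjee, F. Zhou. Sublinear space graph algorithms in the continual release model. arXiv:2407.17619.
\bibitem[FHO21]{FHO21} H. Fichtenberger, M. Henzinger, L. Ost. Differentially private algorithms for graphs under continual observation. ESA 2021.
\bibitem[Fit26]{Fit26} J. Fitzsimons. Pure-DP statistical query release at the conjectured square-root rate. arXiv:2607.20418.
\bibitem[GGK+25]{PREM25} B. Ghazi, C. Guzm\'an, P. Kamath, A. Knop, R. Kumar, P. Manurangsi, S. Sachdeva. PREM: privately answering statistical queries with relative error. arXiv:2502.14809.
\bibitem[GKKMS24]{GKKMS24} B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, A. Sealfon. Individualized privacy accounting via subsampling with applications in combinatorial optimization. arXiv:2405.18534.
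\bibitem[GLMRT10]{GLMRT10} A. Gupta, K. Ligett, F. McSherry, A. Roth, K. Talwar. Differentially private combinatorial optimization. SODA 2010.
\bibitem[Hak65]{Hak65} S. L. Hakimi. On the degrees of the vertices of a directed graph. \emph{J. Franklin Inst.}, 1965.
\bibitem[HR10]{HR10} M. Hardt, G. N. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. FOCS 2010.
\bibitem[JKRSS23]{JKRSS23} P. Jain, I. Kalemaj, S. Raskhodnikova, S. Sivakumar, A. Smith. Counting distinct elements in the turnstile model with differential privacy under continual observation. NeurIPS 2023.
\bibitem[MTVV15]{MTVV15} A. McGregor, D. Tench, S. Vorotnikova, H. T. Vu. Densest subgraph in dynamic graph streams. MFCS 2015.
\bibitem[Sza76]{Sza76} S. J. Szarek. On the best constants in the Khinchin inequality. \emph{Studia Math.}, 1976.
\bibitem[WR26]{WR26} \emph{The hardness of private release via witness recovery.} arXiv:2612.44335.
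\bibitem[Zho25]{Zho25} F. Zhou. Continual release of densest subgraphs: privacy amplification \& sublinear space via subsampling. arXiv:2510.11640.
\bibitem[Zou26]{Zou26} Z. Zou. Pure differentially private query release via Laplace input smoothing. arXiv:2611.04721.
\end{thebibliography}

\end{document}
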